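# A short proof of exponential sector selection for quantum trajectories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benoist, Greggio and Pellegrini proved that a repeatedly measured finite-dimensional quantum system selects a sector exponentially fast, both in mean and almost surely, with an almost sure rate at least a specific relative entropy. We give a short proof of the full result, including the construction of the sectors. The sectors are the atoms of the shift-invariant σ-algebra, and both rates follow from one operator inequality. We use no structure theory of quantum channels, no deformed instruments and no subadditive ergodic theorem.

## 1. The theorem

Let $\mathcal H$ have dimension $d<\infty$ and let $\mathcal A$ be a finite alphabet. Let $(\Phi_a)_{a\in\mathcal A}$ be positive linear maps on $\mathcal B(\mathcal H)$ whose sum $\Phi$ satisfies $\Phi(I)=I$. This includes all quantum instruments with outcomes in $\mathcal A$, perfect or not.

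Let $\Omega=\mathcal A^{\mathbb N}$, with left shift $\theta$ and coordinate filtration $(\mathcal F_n)$. For a word $w=w_1\cdots w_n$, write $[w]$ for its cylinder and $\Phi_w=\Phi_{w_1}\circ\cdots\circ\Phi_{w_n}$. A state (density matrix) $\rho$ determines an outcome law $\mathbb P_\rho$ and, $\mathbb P_\rho$-almost surely, a trajectory $(\rho_n)$:
$$
\mathbb P_\rho(w):=\mathbb P_\rho([w])=\operatorname{tr}(\rho\,\Phi_w(I)),
\qquad
\rho_n=\frac{(\Phi_w)^*(\rho)}{\mathbb P_\rho(w)}\quad\text{on }[w].
$$

A state $\sigma$ is *fixed* if $\Phi^*(\sigma)=\sigma$. An event $B$ is *invariant* if $\theta^{-1}B=B$, and *null* if $\mathbb P_\rho(B)=0$ for every $\rho$. If $E=\Phi(E)\ge0$ and $\operatorname{tr}(\rho E)>0$, define a law $\mathbb P_{\rho,E}$ by
$$
\mathbb P_{\rho,E}(w)=\operatorname{tr}(\rho\,\Phi_w(E))/\operatorname{tr}(\rho E).
$$

The first statement defines the objects in the main theorem.

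**Proposition 1 (sectors).**

(a) The stationary laws of the form $\mathbb P_\rho$ form a simplex. Its vertices $\mathbb P_\alpha$, $\alpha\in\mathcal S$, called sectors, are ergodic, and $|\mathcal S|\le d$.

(b) There is a partition of $\Omega$ into invariant events $\Omega_\alpha$ with $\mathbb P_\alpha(\Omega_\beta)=\delta_{\alpha\beta}$. Invariant events with these probabilities are unique up to null events.

(c) There is a unique family $E_\alpha=\Phi(E_\alpha)\ge0$ with $\sum_\alpha E_\alpha=I$ such that $\mathbb P_{\sigma,E_\alpha}=\mathbb P_\alpha$ for every fixed state $\sigma$ with $\operatorname{tr}(\sigma E_\alpha)>0$.

Put $\Gamma=\alpha$ on $\Omega_\alpha$, and set
$$
Q_n(\alpha)=\operatorname{tr}(\rho_nE_\alpha),
\qquad
W(\rho)=\sum_{\alpha\ne\beta}\sqrt{\operatorname{tr}(\rho E_\alpha)\operatorname{tr}(\rho E_\beta)}.
$$
For a positive definite state $\hat\rho$, the *filter* $\hat\rho_n$ is the trajectory computed from $\hat\rho$ with the same outcomes. Put $\widehat Q_n(\alpha)=\operatorname{tr}(\hat\rho_nE_\alpha)$.

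**Theorem 2 (main theorem; [BGP, Theorems 3.1 and 3.3]).** The following hold for every state $\rho$, every positive definite state $\hat\rho$, and all $\alpha,\gamma\in\mathcal S$.

(i) Both $Q_n(\alpha)$ and $\widehat Q_n(\alpha)$ converge to $\mathbf 1_{\Omega_\alpha}$, $\mathbb P_\rho$-a.s., and $\mathbb P_\rho(\Omega_\alpha)=\operatorname{tr}(\rho E_\alpha)$.

(ii) There are $\tau\ge1$ and $0\le\kappa<1$, depending only on the maps $\Phi_a$, such that for all $n$
$$
\mathbb E_\rho W(\rho_n)\le\tau\kappa^nW(\rho),
\qquad
\mathbb E_\rho W(\hat\rho_n)\le\|\hat\rho^{-1/2}\rho\hat\rho^{-1/2}\|\,\tau\kappa^nW(\hat\rho).
$$

(iii) The limit
$$
s(\gamma|\alpha)=\lim_{n\to\infty}\frac1n\sum_{|w|=n}\mathbb P_\gamma(w)\ln\frac{\mathbb P_\gamma(w)}{\mathbb P_{I/d,E_\alpha}(w)}
$$
exists in $[0,\infty]$, and it vanishes if and only if $\alpha=\gamma$.

(iv) $\mathbb P_\rho$-almost surely,
$$
\limsup_{n\to\infty}\tfrac1n\ln Q_n(\alpha)\le-s(\Gamma|\alpha),
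\qquad
\limsup_{n\to\infty}\tfrac1n\ln\widehat Q_n(\alpha)\le-s(\Gamma|\alpha).
$$

Sections 3 and 4 prove both statements. Section 5, which they do not use, recovers the results of [BGP] about subspaces.

## 2. Previous work and what is new

For non-demolition measurements, selection and its entropic rate are due to Bauer and Bernard [BB]; see also [BBB]. Amini, Bompais and Pellegrini [ABP] proved exponential selection in mean for identifiable invariant subspaces, with perfect measurements and no transient part. Almost sure exponential escape from a transient part was treated in [BPT].

The general theorem is due to Benoist, Greggio and Pellegrini [BGP], and theirs is the only proof of it that I know. Related work treats likelihood exponents of classical hidden Markov models [DK] and purification under perfect measurements [BAGG].

**The contribution here is the proof.** It replaces the three main parts of the argument of [BGP] as follows.

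| Part | In [BGP] | Here |
|---|---|---|
| Sectors | Structure theorem for fixed points of channels, Kümmerer–Maassen ergodic theorem, theory of absorption operators | The effect of a non-null invariant event has trace at least 1, so there are at most $d$ atoms |
| Mean rate | Deformed instruments, a uniform identifiability theorem, compactness | One submultiplicative sequence, which tends to 0 by (i) |
| Almost sure rate | Deformed instruments, Kingman's theorem for two likelihoods, comparison of shifted Radon–Nikodym derivatives, transfer to non-stationary laws | One first-moment bound, valid for every initial state |

The proof also shows that complete positivity is unnecessary, and it identifies the exact mean rate (§4.5).

Beyond basic measure theory and linear algebra, we use only these textbook facts.

- **Martingale convergence.** For every event $B$, $\mathbb P(B\mid\mathcal F_n)\to\mathbf 1_B$ a.s. (Lévy's law). A nonnegative supermartingale converges a.s.
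- **Birkhoff's theorem.** If $\mathbb P$ is stationary and ergodic and $f$ is bounded and measurable, then $\frac1n\sum_{i<n}f\circ\theta^i\to\mathbb Ef$ a.s.
- **Fekete's lemma.** A superadditive sequence $a_n\in(-\infty,\infty]$ satisfies $\lim a_n/n=\sup a_n/n$.
- **Entropy.** Shannon entropy is subadditive, and relative entropy is nonnegative.

Several ideas are borrowed. The link between invariant events and harmonic functions goes back to Blackwell [Bl]. A submultiplicative sequence tending to zero is used for purification in [BFPP]. Submultiplicativity of outcome probabilities appears in [BJPP] and [BGP]. Splitting overlapping blocks into residue classes is a device of Hoeffding [H], and the first-moment bound on likelihood ratios is as in [AC]. From [BGP] we keep the measure $M$ below, the martingale arguments for convergence, the use of Fekete's lemma in (iii), and the reduction for the filter.

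## 3. Sectors: proof of Proposition 1 and of (i)

In Theorem 2 we treat the true trajectory first. The filter is handled in §4.4.

### 3.1. Bayes' formula

Laws on $\Omega$ are determined by their values on cylinders, so $\rho\mapsto\mathbb P_\rho(B)$ is affine for every event $B$. Hence
$$
\mathbb P_\rho(B)=\operatorname{tr}(\rho M(B))
$$
for a matrix-valued measure $M$ with $0\le M(B)\le I=M(\Omega)$. For $|w|=n$,
$$
M([w]\cap\theta^{-n}B)=\Phi_w(M(B)),
$$
because both sides are measures in $B$ that agree on cylinders. Summing over one-letter words gives $M(\theta^{-1}B)=\Phi(M(B))$. In particular, fixed states have stationary laws.

If $B$ is invariant, these identities give $\Phi(M(B))=M(B)$ and
$$
\mathbb P_\rho([w]\cap B)=\operatorname{tr}\big(\rho\,\Phi_w(M(B))\big).\tag{1}
$$
Divide by $\mathbb P_\rho(w)$ and apply Lévy's law:
$$
\operatorname{tr}(\rho_nM(B))=\mathbb P_\rho(B\mid\mathcal F_n)\longrightarrow\mathbf 1_B
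\qquad\mathbb P_\rho\text{-a.s.}\tag{2}
$$

### 3.2. There are at most $d$ atoms

Let $B$ be invariant and not null. By (2), there are states in which the expectation of $M(B)$ is arbitrarily close to 1. So $M(B)$ has eigenvalue 1, and $\operatorname{tr}M(B)\ge1$.

Since $\operatorname{tr}M(\Omega)=d$, a partition of $\Omega$ into non-null invariant events has at most $d$ parts. Choose one, $(\Omega_\alpha)_{\alpha\in\mathcal S}$, with the most parts. No part can be split further, so
$$
\text{for every invariant }B,\text{ either }\Omega_\alpha\cap B\text{ or }\Omega_\alpha\setminus B\text{ is null.}\tag{3}
$$
Define $E_\alpha=M(\Omega_\alpha)$. Then $E_\alpha=\Phi(E_\alpha)\ge0$ and $\sum_\alpha E_\alpha=I$, and **(2) gives assertion (i)**. It remains to check that these are the objects of Proposition 1.

### 3.3. The atoms are the sectors

For a state $\rho$, let $\bar\rho$ be any limit point of $\frac1n\sum_{i<n}\Phi^{*i}(\rho)$. It is a fixed state, and $\operatorname{tr}(\bar\rho X)=\operatorname{tr}(\rho X)$ whenever $\Phi(X)=X$.

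Since $E_\alpha$ has eigenvalue 1, this gives a fixed state $\sigma_\alpha$ with $\operatorname{tr}(\sigma_\alpha E_\alpha)=1$. Define $\mathbb P_\alpha=\mathbb P_{\sigma_\alpha}$. This law is stationary and concentrated on $\Omega_\alpha$, so it is ergodic by (3).

Let $f$ be bounded and measurable. The event that its time averages converge to $\mathbb E_\alpha f$ is invariant, and has $\mathbb P_\alpha$-probability 1 by Birkhoff's theorem. By (3), it contains $\Omega_\alpha$ up to a null event. Thus, **for every state $\rho$**,
$$
\frac1n\sum_{i<n}f\circ\theta^i\longrightarrow\mathbb E_\alpha f
\qquad\mathbb P_\rho\text{-a.s. on }\Omega_\alpha.\tag{4}
$$
If $\mathbb P_\rho$ is stationary, integrating (4) over the invariant event $\Omega_\alpha$ gives
$$
\mathbb P_\rho(\,\cdot\cap\Omega_\alpha)=\operatorname{tr}(\rho E_\alpha)\,\mathbb P_\alpha.\tag{5}
$$
So the stationary laws $\mathbb P_\rho$ are exactly the mixtures of the mutually singular laws $\mathbb P_\alpha$. This proves (a). Existence in (b) holds by construction, and uniqueness follows from (3). Existence in (c) follows from (1) and (5).

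Finally, let $(N_\alpha)$ be another family as in (c). For fixed $\sigma$ we have $\mathbb P_\sigma=\sum_\alpha\operatorname{tr}(\sigma N_\alpha)\mathbb P_\alpha$. Evaluating at $\Omega_\alpha$ gives $\operatorname{tr}(\sigma E_\alpha)=\operatorname{tr}(\sigma N_\alpha)$. Taking $\sigma=\bar\rho$ extends this equality to every state $\rho$, so $N_\alpha=E_\alpha$. ∎

## 4. The rates

Let $1/c$ be the smallest nonzero eigenvalue occurring among the $E_\alpha$, and put
$$
q_\alpha(w)=c\operatorname{tr}\Phi_w(E_\alpha)=c\operatorname{tr}(E_\alpha)\,\mathbb P_{I/d,E_\alpha}(w).
$$
We have $0\le\Phi_w(E_\alpha)\le\Phi^{|w|}(E_\alpha)=E_\alpha$, so $\Phi_w(E_\alpha)$ is supported in the range of $E_\alpha$. It is therefore at most its trace times the projection onto that range. That projection is at most $cE_\alpha$. This proves the key inequality
$$
\boxed{\ \Phi_w(E_\alpha)\le q_\alpha(w)\,E_\alpha.\ }\tag{6}
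$$
Applying $c\operatorname{tr}\Phi_v(\cdot)$ to both sides gives
$$
q_\alpha(vw)\le q_\alpha(v)\,q_\alpha(w).\tag{7}
$$

### 4.1. Proof of (ii)

Let
$$
Z_n=\sum_{\alpha\ne\beta}\sum_{|w|=n}\sqrt{q_\alpha(w)q_\beta(w)}.
$$
By (7), $Z_{n+m}\le Z_nZ_m$. By the definition of $\rho_n$ and by (6),
$$
\mathbb E_\rho W(\rho_n)
=\sum_{\alpha\ne\beta}\sum_{|w|=n}
\sqrt{\operatorname{tr}(\rho\,\Phi_w(E_\alpha))\operatorname{tr}(\rho\,\Phi_w(E_\beta))}
\le Z_nW(\rho).\tag{8}
$$
For $\rho=I/d$, the equality in (8) reads $Z_n=cd\,\mathbb E_{I/d}W(\rho_n)$. This tends to 0 by (i) and bounded convergence.

Choose $N\ge1$ with $Z_N\le\frac12$. Submultiplicativity gives $Z_n\le\tau\kappa^n$, with $\kappa=2^{-1/N}$ and $\tau=2\max(1,Z_0,\dots,Z_{N-1})$. Insert this in (8). ∎

### 4.2. Proof of (iii)

Fix $\alpha,\gamma$. Omitting words with $\mathbb P_\gamma(w)=0$, put
$$
\Delta_n=\sum_{|w|=n}\mathbb P_\gamma(w)\ln\frac{\mathbb P_\gamma(w)}{q_\alpha(w)}\in(-\infty,\infty].
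$$
This differs from the relative entropy in (iii) by the constant $\ln(c\operatorname{tr}E_\alpha)$. It is superadditive, by (7), stationarity of $\mathbb P_\gamma$ and subadditivity of Shannon entropy. So $s(\gamma|\alpha)=\lim\Delta_n/n$ exists in $[0,\infty]$.

By (1) and (6), $\mathbb P_\gamma(w)=\operatorname{tr}(\sigma_\gamma\Phi_w(E_\gamma))\le q_\gamma(w)$. If $\alpha=\gamma$, this gives $\Delta_n\le0$, so $s(\gamma|\gamma)=0$. If $\alpha\ne\gamma$, Jensen's inequality gives
$$
e^{-\Delta_n/2}\le\sum_{|w|=n}\sqrt{\mathbb P_\gamma(w)q_\alpha(w)}\le Z_n\le\tau\kappa^n.\tag{9}
$$
Hence $s(\gamma|\alpha)\ge-2\ln\kappa>0$. ∎

### 4.3. Proof of (iv)

Fix $\alpha,\gamma$, a block length $k\ge1$ and $\varepsilon>0$. For $v\in\mathcal A^k$ let
$$
\varphi(v)=\frac{\mathbb P_\gamma(v)+\varepsilon}{(1+\varepsilon|\mathcal A|^k)\,(q_\alpha(v)+\varepsilon)}.
$$
This is the ratio $\mathbb P_\gamma/q_\alpha$, modified to be positive and finite. It satisfies $\sum_v\varphi(v)q_\alpha(v)\le1$. By (6), the positive map $\Psi=\sum_v\varphi(v)\Phi_v$ therefore satisfies
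$$
\Psi(E_\alpha)\le E_\alpha.
$$

Put $Y_i=\varphi(\omega_{i+1}\cdots\omega_{i+k})$. For $n\ge k$ and $0\le r<k$, write $n=r+jk+t$ with $0\le t<k$, and let
$$
X_{n,r}=\prod_{\substack{0\le i\le n-k\\ i\equiv r\ (\mathrm{mod}\ k)}}Y_i .
$$
The factors correspond to $j$ consecutive disjoint blocks, preceded by $r$ letters and followed by $t$ letters. Summing over words of length $n$ thus gives
$$
\mathbb E_\rho[Q_n(\alpha)X_{n,r}]
=\operatorname{tr}\big(\rho\,\Phi^r\Psi^j\Phi^t(E_\alpha)\big)
\le\operatorname{tr}(\rho E_\alpha)\le1.
$$
By Markov's inequality and the Borel–Cantelli lemma, almost surely $Q_n(\alpha)X_{n,r}\le n^2$ for all $r$ and all large $n$. Multiplying these $k$ inequalities gives
$$
Q_n(\alpha)^k\,Y_0Y_1\cdots Y_{n-k}\le n^{2k}.
$$
Take logarithms, divide by $kn$, and apply (4) to the bounded function $\ln Y_0$. Then, $\mathbb P_\rho$-a.s. on $\Omega_\gamma$,
$$
\limsup_{n\to\infty}\frac1n\ln Q_n(\alpha)\le-\frac1k\sum_{|v|=k}\mathbb P_\gamma(v)\ln\varphi(v).
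$$
As $\varepsilon\to0$ along a sequence, the right side tends to $-\Delta_k/k$, also when $\Delta_k=\infty$. Letting $k\to\infty$ gives the bound $-s(\gamma|\alpha)$. ∎

### 4.4. The filter

Let $L=\|\hat\rho^{-1/2}\rho\hat\rho^{-1/2}\|$. Then $\rho\le L\hat\rho$, so $\mathbb P_\rho\le L\,\mathbb P_{\hat\rho}$. Under $\mathbb P_{\hat\rho}$ the filter is the true trajectory. Hence (i) and (iv) for the filter pass to $\mathbb P_\rho$, and (ii) passes with the factor $L$. This completes the proof of Theorem 2. ∎

### 4.5. Remark: the exact mean rate

By submultiplicativity, $\kappa_*=\lim Z_n^{1/n}=\inf_{n\ge1}Z_n^{1/n}$ exists and is less than 1. If $\rho\ge\lambda I$ with $\lambda>0$, the equality in (8) gives
$$
\lambda Z_n/c\le\mathbb E_\rho W(\rho_n)\le Z_n/c.
$$
So $(\mathbb E_\rho W(\rho_n))^{1/n}\to\kappa_*$ for every positive definite $\rho$, and $\kappa_*$ is the infimum of the admissible $\kappa$ in (ii). By (9), $s(\gamma|\alpha)\ge-2\ln\kappa_*$ whenever $\alpha\ne\gamma$.

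## 5. The sector subspaces

We now recover the last part of [BGP, Theorem 2.5] and [BGP, Corollaries 3.2 and 3.4]. Define
$$
\mathcal T=\{x\in\mathcal H:\langle x,\Phi^{*n}(\rho)x\rangle\to0\text{ for every state }\rho\},
\qquad
\mathcal K_\alpha=E_\alpha\mathcal T^\perp,
$$
and let $P_\alpha$ be the orthogonal projection onto $\mathcal K_\alpha$.

**Corollary 3.** The spaces $\mathcal K_\alpha$ form an orthogonal decomposition of $\mathcal T^\perp$, and $\Phi^*$ preserves the set of states supported in each $\mathcal K_\alpha$. Both $\operatorname{tr}(\rho_nP_\Gamma)$ and $\operatorname{tr}(\hat\rho_nP_\Gamma)$ tend to 1, $\mathbb P_\rho$-a.s. The bounds (ii) and (iv) remain true when each $E_\alpha$ is replaced by $P_\alpha$ on their left sides.

*Proof.* Choose a fixed state $\sigma$ of maximal rank, and let $\Pi$ be the projection onto its kernel. The average of two fixed states is fixed, so every fixed state is supported in $\operatorname{ran}\sigma$.

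Since $0\le\Phi(\Pi)\le I$ and $\operatorname{tr}(\sigma\Phi(\Pi))=0$, we have $\Phi(\Pi)\le\Pi$. Thus $\operatorname{tr}(\rho_n\Pi)$ is a nonnegative supermartingale. Its mean $\operatorname{tr}(\Phi^{*n}(\rho)\Pi)$ decreases to its Cesàro limit $\operatorname{tr}(\bar\rho\Pi)=0$. Hence $\operatorname{tr}(\rho_n\Pi)\to0$ a.s., and $\ker\sigma\subset\mathcal T$. Taking $\rho=\sigma$ in the definition of $\mathcal T$ gives the reverse inclusion. So $\mathcal T^\perp=\operatorname{ran}\sigma$.

For the trajectory started at $\sigma$,
$$
\sigma=\mathbb E_\sigma[\rho_n]=\sum_\alpha\mathbb E_\sigma[\rho_n\mathbf 1_{\Omega_\alpha}].
$$
Along a subsequence, the summands converge to operators $\eta_\alpha\ge0$ with sum $\sigma$. By (i), $\operatorname{tr}(\eta_\alpha E_\beta)=0$ for $\beta\ne\alpha$. Since $\sum_\beta E_\beta=I$, it follows that $E_\beta\eta_\alpha=\delta_{\alpha\beta}\eta_\alpha$. The ranges of the $\eta_\alpha$ are therefore orthogonal, and they span $\operatorname{ran}\sigma$. Consequently $\mathcal K_\alpha=\operatorname{ran}\eta_\alpha$, which proves the decomposition.

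As $E_\alpha$ is the identity on $\mathcal K_\alpha$, we have $P_\alpha\le E_\alpha$. Together with $\Pi+\sum_\beta P_\beta=I=\sum_\beta E_\beta$, this gives
$$
E_\alpha-\Pi\le P_\alpha\le E_\alpha.\tag{10}
$$
Applying $\Phi$ gives $\Phi(P_\alpha)\ge E_\alpha-\Pi$. So $\operatorname{tr}(\Phi^*(\rho)P_\alpha)=1$ whenever $\rho$ is supported in $\mathcal K_\alpha$.

The first inequality in (10), with (i) and $\operatorname{tr}(\rho_n\Pi)\to0$, gives $\operatorname{tr}(\rho_nP_\Gamma)\to1$ a.s. The filter follows as in §4.4. The second inequality in (10) gives the rate bounds. ∎
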